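\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\bn}{\mathbf n}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bS}{\mathbb S}
\newcommand{\se}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\m}{\text{-mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

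\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Iwanaga--Gorenstein centralisers of tensor space]{The Iwanaga--Gorenstein property for centraliser algebras of tensor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La(n,d)$ be the image of the symmetric group algebra, or of the Hecke algebra, acting on the tensor space $(k^n)^{\otimes d}$. We determine when $\La(n,d)$ is Iwanaga--Gorenstein, for all $n$ and $d$, over every field and for every value of the Hecke parameter. This solves a problem raised by Cruz and Erdmann. The classification is obtained block by block.

We also prove that $\La(n,d)$ is Iwanaga--Gorenstein exactly when some direct sum of its Young modules is a full tilting module. For symmetric groups in characteristic $p$ we compute the self-injective dimension of every Iwanaga--Gorenstein algebra $\La(p,pw)$. In characteristic two, the Temperley--Lieb algebra $TL_d(0)$ with $d$ even turns out to be Iwanaga--Gorenstein exactly when $d+2$ is a power of two.
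\end{abstract}

\maketitle

\section{Introduction}

Schur--Weyl duality pairs the Schur algebra $S(n,d)$ with a quotient $\La(n,d)$ of the group algebra of the symmetric group on $d$ letters. For $n\geq d$ this quotient is the whole group algebra, and much of the homological theory of the duality depends on its self-injectivity. For $n<d$ self-injectivity is usually lost. The natural substitute is the Iwanaga--Gorenstein property, which asks that the regular module have finite injective dimension on both sides. The purpose of this paper is to decide when it holds.

\subsection*{Setup}

Let $k$ be a field of characteristic $p\geq 0$ and let $q\in k^\times$. Let $H_d$ be the Hecke algebra of the symmetric group, with quadratic relations $(T_i-q)(T_i+1)=0$. It acts on $V^{\otimes d}$, where $V=k^n$. The centraliser of this action is the $q$-Schur algebra $S(n,d)$, and we put
\[
\La(n,d)=H_d/I_n,
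\]
where $I_n$ is the annihilator of $V^{\otimes d}$. Let $e\geq 2$ be minimal with $1+q+\dots+q^{e-1}=0$. If there is no such $e$, then $H_d$ is semisimple, so we assume that $e$ exists. Symmetric groups in characteristic $p$ are the case $q=1$, $e=p$. The algebras $\La(2,d)$ are the Temperley--Lieb algebras.

If all partitions of $d$ with at most $n$ parts are $e$-regular, then $\La(n,d)$ is quasi-hereditary, by Erdmann \cite{Er} and Donkin \cite{Do}. In characteristic zero the Temperley--Lieb algebras are known explicitly; see \cite{LS} for a recent account of the case $e=2$. Cruz and Erdmann \cite{CE} raised the problem of finding all $(n,d)$ for which $\La(n,d)$ is Iwanaga--Gorenstein. For $q=1$ and $p>2$ they proved that $\La(p,2p)$ has this property, that its finitistic dimension is $2p-4$, and that it has a tilting module made of Young modules. They also noted that $\La(2,4)$ is not Iwanaga--Gorenstein in characteristic two. Their proofs use the explicit structure of blocks of weight two.

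\subsection*{Main results}

We call an integer $w\geq 1$ \emph{admissible} if
\[
p=0,\qquad\text{or}\qquad w<p,\qquad\text{or}\qquad e=2\ \text{ and }\ w+1=cp^s\ \text{ with } 1\leq c<p .
\]
Equivalently, the symmetric power $S^w(k^e)$ is a simple module for the algebraic group $\mathrm{GL}_e$.

\begin{thmintro}[see Subsection \ref{sec:proofA}]\label{thmA}
The algebra $\La(n,d)$ is Iwanaga--Gorenstein if and only if one of the following holds.
\begin{enumerate}
\item $n\geq d$.
\item $d<2e$.
\item $n<e$, or $n=e$ and $e\nmid d$.
\item $n=e$ and $d=ew$ with $w$ admissible.
\end{enumerate}
These are also exactly the cases in which some direct sum of Young modules, labelled by partitions with at most $n$ parts, is a tilting $\La(n,d)$-module.
\end{thmintro}

Thus $\La(n,d)$ is never Iwanaga--Gorenstein when $e<n<d$ and $d\geq 2e$. For $n=2$ the theorem says that $TL_d(\delta)$ fails to be Iwanaga--Gorenstein exactly when $\delta=0$, $p>0$, $d$ is even, and $d/2+1$ is not of the form $cp^s$ with $c<p$.

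Theorem \ref{thmA} follows from a finer result. Display an $e$-core with at most $n$ parts on an abacus with $n$ beads, and let $\bn=(n_0,\dots,n_{e-1})$ count the beads on the runners. Write $\La(\bn,w)$ for the image in $\La(n,d)$ of the block of $H_d$ with this core and weight $w$.

\begin{thmintro}[see Subsection \ref{sec:proofB}]\label{thmB}
The algebra $\La(\bn,w)$ is Iwanaga--Gorenstein if and only if one of the following holds.
\begin{enumerate}
\item $\min\bn=0$. In this case it is quasi-hereditary.
\item $w\leq\min\bn$. In this case it is symmetric.
\item $\bn=(1,\dots,1)$ and $w$ is admissible.
\end{enumerate}
\end{thmintro}

For symmetric groups we also find the dimensions in the last family. The case $w=2$ is due to Cruz and Erdmann, and it is used in our proof.

\begin{thmintro}[see Subsection \ref{sec:dim}]\label{thmC}
Let $q=1$ and let $w$ be admissible. Then
\[
\idim\La(p,pw)=\findim\La(p,pw)=2\pdim_{S(p,pw)}V^{\otimes pw}=
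\begin{cases}2(p-2)(w-1),&p>2,\\ w-1,&p=2.\end{cases}
\]
\end{thmintro}

The main difficulty is the negative part of Theorem \ref{thmB}, which concerns blocks of arbitrary weight whose decomposition numbers are unknown. We use the grading of Brundan and Kleshchev \cite{BK1}. For an Iwanaga--Gorenstein block, the lattice of graded characters of projective modules must be stable under $v\mapsto v^{-1}$. This is an analogue of the symmetry of the Hilbert series of a Gorenstein ring \cite{St}, and it does not depend on $p$. Restriction and induction reduce the problem to two families of blocks. This way of moving between blocks goes back to Scopes \cite{Sc} and Chuang--Rouquier \cite{CR}, and Fang, Hu and Koenig \cite{FHK} used the resulting derived equivalences to compute homological dimensions when $n\geq d$. For the two families we contradict the symmetry by taking $v$ real and using positivity in the Fock space.

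For $n=e$ the answer depends on $p$ and the method is different. We show that the objects orthogonal to tensor space in the derived category of $S(e,ew)$ are generated by one module, and that $\La(e,ew)$ is Iwanaga--Gorenstein exactly when that module is simple.

\subsection*{Outline of the paper}

Section \ref{sec:prelim} collects the background on Hecke algebras, the abacus and the Fock space. Section \ref{sec:moves} contains the reduction to two families of blocks, and Section \ref{sec:graded} shows that these are not Iwanaga--Gorenstein. In Section \ref{sec:nequalse} we treat $n=e$ and prove Theorem \ref{thmC}. Theorems \ref{thmA} and \ref{thmB} are deduced in Section \ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

The algebras $S(n,d)$ and $\La(n,d)$ are split and commute with field extensions. Injective dimensions and tilting modules are also compatible with field extensions. So we may assume that $k$ is algebraically closed. All modules are finite-dimensional.

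\subsection{Homological dimensions}

Let $A$ be a finite-dimensional algebra and let $D=\Hom_k(-,k)$. If $A$ is Iwanaga--Gorenstein, then $\idim A=\findim A$ (see \cite[VI.5]{ARS}). All our algebras are isomorphic to their opposites. For such algebras either of the conditions $\idim A<\infty$ and $\pdim DA<\infty$ is equivalent to the Iwanaga--Gorenstein property. If a minimal injective resolution of a module $X$ ends in degree $r$ with the term $I$, then $\Ext^r_A(I,X)\neq 0$.

We write $\thick(X)$ for the thick subcategory of $D^b(A\m)$ generated by $X$. A module $Y$ is \emph{tilting} if $\Ext^{i}_A(Y,Y)=0$ for all $i>0$ and $\thick(Y)=\thick(A)$. Over a Schur algebra, we call a module \emph{partial tilting} if it has both a Weyl filtration and a good filtration.

\begin{Lemma}\label{lem:biadjoint}
Let $G\colon B\m\to A\m$ be a faithful functor with a two-sided adjoint $G'$. If $\pdim DA<\infty$, then $\pdim DB<\infty$.
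\end{Lemma}
\begin{proof}
Both functors are exact and preserve projectives and injectives. If $I$ is an injective $B$-module, then $GI$ has finite projective dimension, and so does $G'GI$. The unit $I\to G'GI$ is injective because $G$ is faithful, so it splits.
\end{proof}

\subsection{Tensor space and Young modules}\label{sec:tensor}

General references are \cite{Do,Ma}. Let $\ell(\lambda)$ be the number of parts of a partition $\lambda$. Specht modules $S^\lambda$ are labelled so that $S^{(d)}$ is trivial. By H\"arterich's theorem \cite{Ha}, $I_n$ is a cell ideal for the sign version of Murphy's basis, and its cells are those of the $S^\lambda$ with $\ell(\lambda)>n$. Hence $\La(n,d)$ is cellular, with one cell for each partition $\lambda$ of $d$ with $\ell(\lambda)\leq n$. The bilinear form of this cell is non-zero exactly when $\lambda$ is $e$-regular.

Put $S=S(n,d)$, $\La=\La(n,d)$ and $Q=V^{\otimes d}$. Schur--Weyl duality gives $\La=\End_S(Q)^{op}$ \cite{DPS}. Consider
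\[
\Phi=\RHom_S(Q,-)\colon D^b(S\m)\to D^b(\La\m).
\]
Since $Q$ has no self-extensions, $\Phi$ restricts to an equivalence $\thick(Q)\to\thick(\La)$, and it is bijective on $\Hom(X,X')$ whenever $X\in\thick(Q)$. It sends the indecomposable injective module $I(\lambda)$ to the Young module $Y^\lambda$. The $Y^\lambda$ with $\ell(\lambda)\leq n$ are the indecomposable summands of $DQ$. They are fixed by the duality $(-)^\natural$ on $\La\m$ that comes from the anti-automorphism fixing each $T_i$.

\begin{Lemma}\label{lem:tilting}
\begin{enumerate}[(a)]
\item If $J$ is an injective $S$-module with $\thick(J)=\thick(Q)$, then $\Phi J$ is a tilting module in $\add DQ$.
\item If $\add DQ$ contains a tilting module, then $\La$ is Iwanaga--Gorenstein.
\end{enumerate}
Both statements also hold for the component cut out by a block idempotent of $H_d$.
\end{Lemma}
\begin{proof}
Part (a) follows from the equivalence above. A tilting module $Y\in\add DQ$ is self-dual, so it has finite injective dimension. Then so does $\La\in\thick(Y)$.
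\end{proof}

\subsection{Abacus notation}

We use an abacus with $e$ runners, infinite in both directions. Position $re+j$, with $0\leq j<e$, lies in row $r$ on runner $j$. A partition $\lambda$ has beads at the positions $\lambda_i-i+n$ and gaps at the positions $n-1+i-\lambda'_i$, for $i\geq 1$. Thus $\ell(\lambda)\leq n$ exactly when all negative positions are occupied.

An $e$-core with at most $n$ parts is determined by the numbers $n_j$ of its beads in non-negative positions on runner $j$. Every $\bn\in\mathbb N^e$ with sum $n$ occurs. The \emph{block} $(\bn,w)$ is the set of partitions with this core and weight $w$. The algebra $\La(n,d)$ is the product of the corresponding algebras $\La(\bn,w)$. If $\lambda$ lies in the block $(\bn,w)$ and has $e$-quotient $(\lambda^0,\dots,\lambda^{e-1})$, then
\begin{equation}\label{eq:gap}
\text{runner $j$ has a gap in a negative position}\iff \ell(\lambda^j)>n_j .
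\end{equation}

\begin{Lemma}\label{lem:easy}
\begin{enumerate}[(a)]
\item If $\min\bn=0$, then $\La(\bn,w)$ is quasi-hereditary.
\item If $w\leq\min\bn$, then all partitions in the block have at most $n$ parts, and $\La(\bn,w)$ is a block of $H_d$. In particular it is symmetric.
\end{enumerate}
In both cases $\La(\bn,w)$ has a tilting module in $\add DQ$.
\end{Lemma}
\begin{proof}
An $e$-singular partition with at most $n$ parts has $e$ consecutive beads in non-negative positions. So in (a) all cells are $e$-regular, and the algebra is quasi-hereditary by \cite[3.10]{GL}. The indecomposable partial tilting module $T(\lambda)$ is a summand of $Q$ exactly when $\lambda$ is $e$-regular \cite[4.3]{Do}. Hence $Q$ generates the derived category of this component of $S$, and Lemma \ref{lem:tilting}(a) applies to its injective cogenerator.

Part (b) follows from \eqref{eq:gap}. A faithful module over a symmetric algebra has every indecomposable projective as a summand, which gives the last assertion.
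\end{proof}

\subsection{The Fock space}\label{sec:fock}

Let $\cA=\mathbb Z[v,v^{-1}]$, with $\overline v=v^{-1}$. We write $t=v^2$ and $[m]=(v^m-v^{-m})/(v-v^{-1})$. The Fock space $\cF$ is the free $\cA$-module on the set of partitions. It carries the bilinear form $(\ ,\ )$ for which the partitions are orthonormal. Let $\pi$ be the orthogonal projection onto the span of the partitions with at most $n$ parts.

We label residues by runners. So $\ff_j\lambda$ is the sum over all ways of moving a bead from a position $x-1$ to an empty position $x$ on runner $j$, each with coefficient $v^N$, where
\begin{equation}\label{eq:N}
N=\#\{\text{beads after $x$ on runner } j-1\}-\#\{\text{beads after $x$ on runner } j\}.
\end{equation}
The $\ff_j$ and the opposite operators $\se_j$ define an action of $U_v(\widehat{\mathfrak{sl}}_e)$, and
\begin{equation}\label{eq:adj}
(\ff_j\lambda,\mu)=v^{w(\mu)-w(\lambda)}(\lambda,\se_j\mu),
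\end{equation}
where $w(\lambda)$ is the weight of $\lambda$. Let $\cV\subset\cF$ be the $\cA$-form, defined by divided powers, of the submodule generated by $\emptyset$. Over $\mathbb Q(v)$ it is spanned by the vectors $u_\bi=\ff_{i_d}\cdots\ff_{i_1}\emptyset$. Its bar involution fixes each $u_\bi$ and commutes with the $\se_j$. It has a bar-invariant $\cA$-basis $G(\mu)$, indexed by the $e$-regular partitions, and $G(\mu)-\mu$ involves only partitions strictly dominated by $\mu$. For all this see \cite{LLT1}.

We also need the ribbon operators $R_j$, $j\geq 1$, of \cite{LLT2}. They are given by
\[
R_j\mu=\sum_\lambda(-v)^{-\operatorname{spin}(\lambda/\mu)}\lambda .
\]
Here $\lambda$ runs over the partitions obtained from $\mu$ by decreasing the positions of $j$ distinct gaps by $e$, so that all gaps stay distinct. To find the spin, perform these $j$ moves in increasing order of position and count the beads that are jumped. The transpose of $R_j$ commutes with all $\ff_i$ \cite{KMS,LLT2} and kills $\emptyset$. Hence
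\begin{equation}\label{eq:orth}
(\cV,R_j\cF)=0 .
\end{equation}

\begin{Lemma}\label{lem:lattice}
Let $n\geq e$ and $x\in\pi\cF$. Then $x\in\pi\cV$ if and only if $(x,R_j\mu)=0$ for all $j\geq1$ and all $\mu$ with $\ell(\mu)\leq n-e$.
\end{Lemma}
\begin{proof}
All gaps of such a $\mu$ have position at least $e$, so $R_j\mu\in\pi\cF$. The condition is therefore necessary, by \eqref{eq:orth}.

Suppose that it holds. After subtracting an $\cA$-combination of the $\pi G(\nu)$, we may assume that $x$ involves only $e$-singular partitions. If $x\neq0$, choose one of them, $\lambda$, that is maximal for dominance. Delete $e$ equal parts $j>0$ from $\lambda$ to obtain $\mu$. Then $\lambda$ arises from $\mu$ by moving the first $j$ gaps. Any choice of $j$ gaps lowers the sum of the $m$ smallest gap positions by at most $e\min(m,j)$. So every partition in $R_j\mu$ dominates $\lambda$. Hence $(x,R_j\mu)\neq0$, a contradiction.
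\end{proof}

\section{Restricting and inducing between blocks}\label{sec:moves}

\subsection{Three operations on blocks}

Let $\epsilon_0,\dots,\epsilon_{e-1}$ be the standard basis of $\mathbb Z^e$.

\begin{Prop}\label{prop:moves}
Suppose that $\La(\bn,w)$ is Iwanaga--Gorenstein. Then so is $\La(\bn',w')$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\bn'$ is a permutation of $\bn$, and $w'=w$.
\item $\bn'=\bn-\epsilon_i+\epsilon_j$ and $w'=w-(n_j-n_i+1)\geq0$, where $i\neq j$ and $1\leq n_i\leq n_j$.
\item $\bn'=\bn+\epsilon_j$ and $w'=w$, where $n_j\geq w$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $E_j$ and $F_j$ be the summands of restriction and induction for the algebras $H_d$ that correspond to $\se_j$ and $\ff_j$. They are exact and biadjoint, and they define a locally finite action of $\mathfrak{sl}_2$ on the Grothendieck group \cite{CR}. Fix $j\neq0$. The block $(\bn,w)$ has $\mathfrak{sl}_2$-weight $n_{j-1}-n_j$. The functor $F_j$ replaces $\bn$ by $\bn-\epsilon_{j-1}+\epsilon_j$ and preserves $w+\sum_i\binom{n_i}2$.

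We claim that both functors preserve the modules killed by $I_n$. This is clear for $E_j$. Let $b$ and $b'$ be the idempotents of the source and target blocks of $F_j$. There is a natural surjection
\[
F_j\La(\bn,w)=b'H_{d+1}\otimes_{H_d}\La(\bn,w)\longrightarrow b'\La(n,d+1)b .
\]
By the cell filtrations and the branching rule, the dimension of each side is a sum of terms $\dim S^\lambda\dim S^\mu$, with $\lambda$ in the block $(\bn,w)$ and $\mu$ occurring in $\ff_j\lambda$. On the left we require $\ell(\lambda)\leq n$, and on the right $\ell(\mu)\leq n$. For $j\neq0$ the moving bead stays in its row, so these conditions agree. The map is therefore bijective, and the claim follows.

Suppose that $m=n_{j-1}-n_j\geq0$. By $\mathfrak{sl}_2$-theory, $F_j^m$ is injective on the weight space $m$, and $E_j^m$ is injective on the weight space $-m$. An exact functor that kills no simple module is faithful. So Lemma \ref{lem:biadjoint} allows us to interchange $n_{j-1}$ and $n_j$ in either direction. This proves (a).

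For (b) we may now assume $i=j-1$. The block $(\bn',w')$ has negative $\mathfrak{sl}_2$-weight, so $E_j\colon\La(\bn',w')\m\to\La(\bn,w)\m$ is faithful. Apply Lemma \ref{lem:biadjoint}.

For (c) we may assume $j=e-1$. By \eqref{eq:gap}, no partition in the block has a gap at position $-1$, so none has exactly $n+1$ parts. The block of $H_d$ therefore has the same image in $\La(n,d)$ and in $\La(n+1,d)$. With respect to $n+1$, its label is $((n_{e-1}+1,n_0,\dots,n_{e-2}),w)$. Now use (a).
\end{proof}

\subsection{Reduction to two families}

Call $(\bn,w)$ \emph{critical} if $1\leq\min\bn<w$ and $\bn\neq(1,\dots,1)$. In the next statement $n$ is allowed to vary.

\begin{Prop}\label{prop:reduction}
If $\La(\bn,w)$ is Iwanaga--Gorenstein for some critical pair, then it is Iwanaga--Gorenstein for some pair of one of the following types.
\begin{enumerate}[(I)]
\item $1=n_0\leq n_1\leq\dots\leq n_{e-2}<n_{e-1}$ and $w\geq2$.
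\item $n_j=a+jg$ for all $j$, where $1\leq a<w\leq g$.
\end{enumerate}
\end{Prop}
\begin{proof}
Choose such a critical pair with $w$ minimal. We use the three parts of Proposition \ref{prop:moves}. By (a) we may assume that $\bn$ is weakly increasing.

Suppose that $n_0\geq2$. If $w>n_1$, then (b) with $(i,j)=(0,1)$ gives a pair with $w>w'>n_0-1=\min\bn'$. This pair is critical, contrary to minimality. So $n_j\geq w$ for all $j\geq1$, and repeated use of (c) gives a pair of type (II).

Suppose that $n_0=1$, so that $n_{e-1}\geq2$. If $n_{e-2}<n_{e-1}$, then the pair has type (I). Otherwise $e\geq3$ and $n_{e-2}=n_{e-1}$. If $w\geq3$, then (b) with $(i,j)=(e-2,e-1)$ gives a critical pair of weight $w-1$. Hence $w=2$, and (c) with $j=e-1$ gives a pair of type (I).
\end{proof}

\section{Graded characters of projective and injective modules}\label{sec:graded}

\subsection{A necessary condition}

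Fix a block $(\bn,w)$. Let $\cV(\bn,w)$ be the part of $\cV$ in this block and put $\cP=\pi\cV(\bn,w)$. For $x\in\cF$ define $\ch x=((u_\bi,x))_\bi$, a family of Laurent polynomials.

\begin{Prop}\label{prop:criterion}
If $\La(\bn,w)$ is Iwanaga--Gorenstein, then for each $x\in\cP$ there is $y\in\cP$ with $\ch y=\overline{\ch x}$.
\end{Prop}
\begin{proof}
Write $\La=\La(\bn,w)$. The automorphism $T_i\mapsto q-1-T_i$ takes $I_n$ to the span of the Murphy basis elements whose shapes have more than $n$ columns. By \cite[Section 5]{HM}, this is also the span of the homogeneous cellular basis elements of these shapes. Transport the grading of \cite{BK1} along this automorphism, and transpose all tableaux.

We obtain a grading of $H_d$ for which $I_n$ is homogeneous. There are also idempotents $1_\bi$ of degree zero, and a homogeneous anti-automorphism that fixes them and stabilises $I_n$. The space $1_\bi\La1_\bj$ has a homogeneous basis indexed by the pairs of standard tableaux of a common shape with at most $n$ rows and with residue sequences $\bi$ and $\bj$. The degree of a basis element is the sum of the exponents \eqref{eq:N} along the two tableaux. So, if we put $\ch X=(\dim_v1_\bi X)_\bi$ for a graded module $X$, then
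\[
\ch(\La1_\bj)=\ch(\pi u_\bj).
\]

By \cite{BK2}, see also \cite{KK}, the Grothendieck group of graded projective modules of the block of $H_d$ is isomorphic to $\cV(\bn,w)$. We normalise the isomorphism so that $[H_d1_\bj]=u_\bj$. The $u_\bj$ span over $\mathbb Q(v)$, so $\ch(P/I_nP)=\ch(\pi[P])$ for all graded projective $P$. Hence $\ch\cP$ is the $\cA$-span of the characters of the graded projective $\La$-modules.

Let $X$ be a graded projective $\La$-module. Its graded dual is injective and has character $\overline{\ch X}$. By hypothesis the dual has a finite graded projective resolution, so $\overline{\ch X}\in\ch\cP$.
\end{proof}

\subsection{Blocks of type (I)}

Let $(\bn,w)$ have type (I). The last bead of the core lies on runner $e-1$. Let $\sigma_m$ be obtained from the core by moving this bead down $m$ rows, and put
\[
\sigma=\sigma_w,\qquad \tau=\sigma_{w-1}.
\]
Call the last bead of $\tau$ the \emph{far bead}. The other beads of $\tau$ fill the rows $r<m_j$ of runner $j$, where $m_j=n_j$ for $j<e-1$ and $m_{e-1}=n_{e-1}-1$. Thus $1=m_0\leq\dots\leq m_{e-1}$. Since $w\geq2$, the far bead lies in a row greater than $m_{e-1}$.

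For $0\leq j<e$, let $\lambda_j$ be obtained from $\tau$ by moving the bead in row $m_j-1$ of runner $j$ down one row. This move jumps $e-1-j$ beads, so
\begin{equation}\label{eq:rho}
\rho:=R_1\tau=\sigma+\sum_{j=0}^{e-1}(-v)^{j+1-e}\lambda_j .
\end{equation}
The $e+1$ partitions on the right are distinct and have at most $n$ parts. By \eqref{eq:orth}, $\ch\rho=0$ and $(\cP,\rho)=0$.

\begin{Lemma}\label{lem:x}
The vector $x=\sigma-(-v)^{e-1}\lambda_0$ lies in $\cP$.
\end{Lemma}
\begin{proof}
Let $\ell(\mu)\leq n-e$, so that position $0$ is occupied in $\mu$. If $\sigma$ or $\lambda_0$ occurs in $R_j\mu$, then $1\leq j\leq w$ and $\mu=\sigma_{w-j}$. In that case both occur, with spins $0$ and $e-1$ respectively. So $(x,R_j\mu)=0$, and Lemma \ref{lem:lattice} applies.
\end{proof}

\begin{Lemma}\label{lem:selfdual}
Both $\ch\sigma$ and $v^{-1}\ch\lambda_0$ are bar-invariant.
\end{Lemma}
\begin{proof}
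Each $\sigma_m$ is maximal for dominance in its block, so $(G(\mu),\sigma_m)\in\{0,1\}$ for all $\mu$. Hence $(u,\sigma_m)$ is bar-invariant for every bar-invariant $u\in\cV$. This proves the first assertion.

For $1\leq j<e$ put
\[
\theta_j=(\ff_j\ff_{j+1}\cdots\ff_{e-1})(\ff_{j-1}\cdots\ff_1\ff_0).
\]
This operator raises the weight by one. By \eqref{eq:adj} its transpose is $v$ times a monomial in the $\se_i$. So $v^{-1}\ch(\theta_j\tau)$ is bar-invariant. We claim that
\begin{equation}\label{eq:theta}
\theta_j\tau=\lambda_j+v\lambda_{j-1}+\delta_{j,e-1}\,\sigma .
\end{equation}

Note that $\ff_i\tau=0$ for $i\neq0$, because the $m_i$ increase weakly. If $\ff_0$ moves the far bead, then all later operators must move that bead. This is possible only for $j=e-1$, and it contributes $\sigma$.

Otherwise $\ff_0$ moves a bead from row $r-1$ of runner $e-1$ to row $r$ of runner $0$. The operators $\ff_1,\dots,\ff_{j-1}$ must carry this bead to runner $j-1$. The operators $\ff_{e-1},\dots,\ff_{j+1}$ must carry the new gap along row $r-1$ to runner $j$. These moves are possible exactly when $m_{j-1}\leq r\leq m_j$. In \eqref{eq:N} the far bead contributes $1$ for $\ff_0$ and $-1$ for $\ff_{e-1}$, so we may ignore it. The exponents so far add up to
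\[
(m_{e-1}-r)+\sum_{i=j+1}^{e-1}(m_{i-1}-m_i)=m_j-r .
\]
Finally, $\ff_j$ can move the travelling bead if $r=m_j$. This gives $\lambda_j$, with total exponent $0$. It can fill the travelling gap if $r=m_{j-1}$. This gives $\lambda_{j-1}$, with total exponent $(m_j-r)+(1-(m_j-r))=1$. This proves \eqref{eq:theta}.

From \eqref{eq:rho}, \eqref{eq:theta} and the identity $[m]-v[m-1]=v^{1-m}$ we get
\[
\sum_{j=1}^{e-1}(-1)^{j-1}[e-j]\,\theta_j\tau=[e]\lambda_0+(-1)^e\rho .
\]
Since $\ch\rho=0$, the second assertion follows.
\end{proof}

\begin{Theorem}\label{thm:typeI}
If $(\bn,w)$ has type (I), then $\La(\bn,w)$ is not Iwanaga--Gorenstein.
\end{Theorem}
\begin{proof}
Suppose that it is. Lemma \ref{lem:selfdual} gives $\ch x-t^e\,\overline{\ch x}=(1-t^e)\ch\sigma$. By Lemma \ref{lem:x} and Proposition \ref{prop:criterion}, there is $y\in\cP$ such that
\[
z=(1-t^e)\sigma-y
\]
has $\ch z=0$. As $z\in\pi\cF$, this means that $(z,\cP)=0$. Put $\psi=(z,\sigma)\in\cA$. From $(z,y)=(z,x)=(y,\rho)=0$ we obtain
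\[
(z,z)=(1-t^e)\psi,\qquad \psi=(-v)^{e-1}(z,\lambda_0),\qquad (z,\rho)=1-t^e .
\]
For real $v\neq0$ we have $(z,\sigma)^2+(z,\lambda_0)^2\leq(z,z)$, that is,
\[
(1+t^{1-e})\,\psi^2\leq(1-t^e)\,\psi .
\]
So $\psi=O(t^{e-1})$ as $v\to0$, $\psi=O(t^e)$ as $v\to\infty$, and $\psi$ vanishes at $v=\pm1$. Therefore $\psi=c\,t^{e-1}(1-t)$ for an integer $c$. Letting $v\to0$ gives $c^2\leq c$. Since $z\neq0$, we have $c=1$. Thus
\[
(z,z)=t^{e-1}(1-t)^2(1+t+\dots+t^{e-1}).
\]
In particular $z$ vanishes at $v=\pm1$, so $z=(1-t)z'$ with $z'\in\cF$.

Now set $v=1$. Then $(z',z')=(z',\rho)=e$ and $(\rho,\rho)=e+1$. So $z'-\rho$ is an integral vector of norm one, and it equals $\pm\nu$ for a partition $\nu$. It has character zero. But at $v=1$ the entries of $\ch\nu$ add up to the number of standard $\nu$-tableaux. This is a contradiction.
\end{proof}

\begin{Example}
Let $e=2$, $\bn=(1,2)$ and $w=2$. This is the principal block of $\La(3,5)$. Here $\sigma=(5)$, $\lambda_0=(3,1^2)$ and $\lambda_1=(3,2)$. The lattice $\cP$ has the basis
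\[
(5)+v(3,1^2),\qquad (3,2)+v(3,1^2)+v^2(2^2,1).
\]
Its Gram determinant is $1+2t+t^2+t^3$. The lack of symmetry is visible in this polynomial.
\end{Example}

\subsection{Blocks of type (II)}

These are Rouquier blocks, where $\cV$ is described by symmetric functions. Let $\Sym_w$ be the space of symmetric functions of degree $w$ in an alphabet $X$. We use the Hall form $\langle\ ,\ \rangle$, the Schur functions $s_\nu$ and the complete symmetric functions $h_m$. The adjoint of multiplication by $s_\nu$ is $s_\nu^\perp$. Plethystic substitution is defined on power sums by $p_r[\sum c_j(v)X_j]=\sum c_j(v^r)p_r[X_j]$, for $c_j\in\mathbb Q(v)$.

Take alphabets $X_0,\dots,X_{e-1}$ and identify a partition $\lambda$ in the block with
\[
(-1)^{\sum_j j|\lambda^j|}\prod_j s_{\lambda^j}[X_j].
\]
This preserves the forms. The theorem of Leclerc--Miyachi \cite{LM} and Chuang--Tan \cite{CT} states that $\mu$ is $e$-regular exactly when $\mu^0=\emptyset$, and that then
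\begin{equation}\label{eq:LM}
G(\mu)=\pm\prod_{j=1}^{e-1}s_{\mu^j}[A_j],\qquad A_j=X_j-vX_{j-1}.
\end{equation}
By \eqref{eq:gap}, $\pi$ discards the terms with $\ell(\lambda^0)>a$.

\begin{Theorem}\label{thm:typeII}
If $(\bn,w)$ has type (II), then $\La(\bn,w)$ is not Iwanaga--Gorenstein.
\end{Theorem}
\begin{proof}
Suppose that it is. Apply Proposition \ref{prop:criterion} to $\pi h_w[A_1]$. By \eqref{eq:LM}, there is $y=F[A_1,\dots,A_{e-1}]$, where $F$ has coefficients in $\cA$, such that
\begin{equation}\label{eq:pair}
(u,\pi y)=\overline{(u,\pi h_w[A_1])}
\end{equation}
for all $u=u_\bi$. Then \eqref{eq:pair} holds for every bar-invariant $u\in\cV\otimes\mathbb Q(v)$.

\emph{Step 1: reduction to one alphabet.} Put
\[
B=\sum_{j=1}^{e-1}\frac{[e-j]}{[e-1]}A_j=-vX_0+Z,\qquad Z=\frac1{[e-1]}\sum_{j=1}^{e-1}v^{j+1-e}X_j .
\]
If $f\in\Sym_w$ has rational coefficients, then $f[B]$ is bar-invariant by \eqref{eq:LM}. Regard the $X_j$ as orthonormal vectors. Then $Z$ is orthogonal to $A_2,\dots,A_{e-1}$, and its product with $X_1$ is $\gamma=(1+t+\dots+t^{e-2})^{-1}$. Define operators by $\Theta f=f[\gamma X]$ and
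\[
C_m=t^m\sum_{|\nu|=m,\ \nu_1\leq a}s_\nu\,\Theta\,s_\nu^\perp,\qquad C=\sum_{m=0}^wC_m,\qquad C^*=\sum_{m=0}^wt^{-em}C_m .
\]
Expand $f[B]$ and $y$ with respect to $X_0$, using $s_\nu[-vX_0]=(-v)^{|\nu|}s_{\nu'}[X_0]$. The Cauchy identity gives
\[
(f[B],\pi y)=\langle f,CF_0\rangle,\qquad F_0=F[X,0,\dots,0].
\]
In the same way $(f[B],\pi h_w[A_1])=\langle f,Ch_w\rangle$. So \eqref{eq:pair} gives $CF_0=\overline Ch_w$, where the bar acts on coefficients in the Schur basis.

Since $\overline\gamma=t^{e-2}\gamma$, we have $\overline{C_m}=t^{(e-2)w-em}C_m$, and so $\overline C=t^{(e-2)w}C^*$. Put $\phi=t^{(e-1)a-(e-2)w}F_0$ and $C^\circ=t^{(e-1)a}C^*$. The coefficients of $\phi$ lie in $\cA$. The equation $CF_0=\overline Ch_w$ and its conjugate become
\begin{equation}\label{eq:two}
C\phi=C^\circ h_w,\qquad C^\circ\,\overline\phi=Ch_w .
\end{equation}

\emph{Step 2: $\phi$ is constant.} Let $v$ be real. Then $\Theta$ is positive definite, and $\Theta\to1$ as $v\to0$. Hence $C\to1$ and
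\[
t^{-m}C_m\to M_m:=\sum_{|\nu|=m,\ \nu_1\leq a}s_\nu s_\nu^\perp .
\]
We have $C_mh_w=0$ for $m>a$, since $s_\nu^\perp h_w=0$ when $\nu$ has more than one row. So the first equation in \eqref{eq:two} shows that
\[
\phi\to M_ah_w=h_ah_{w-a}\qquad(v\to0).
\]

Next, $\sum_{m\geq a}M_m$ is positive definite on $\Sym_w$. To see this, it suffices to show that $\Sym_w$ lies in the ideal generated by the $s_\nu$ with $\nu_1\leq a\leq|\nu|$. Take a product of $r$ elementary symmetric functions of positive degrees adding up to $w$. The product of the first $\min(a,r)$ factors has degree at least $a$, and it involves only $s_\nu$ with $\nu_1\leq a$, as required.

For small $v$ we have $C^\circ\geq\frac12\sum_{m\geq a}M_m$ as quadratic forms. So $(C^\circ)^{-1}$ is bounded as $v\to0$, and the second equation in \eqref{eq:two} shows that $\overline\phi$ is bounded as $v\to0$. A Laurent polynomial that is bounded at $0$ and at $\infty$ is constant. Hence $\phi=h_ah_{w-a}$.

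\emph{Step 3.} At $v=1$ the operators $C$ and $C^\circ$ are equal and positive definite, so $\phi=h_w$. This is impossible, since $0<a<w$.
\end{proof}

\section{Homological properties of $S(e,ew)$ and $\La(e,ew)$}\label{sec:nequalse}

Throughout this section $n=e$. We use the following facts from \cite[2.1, 3.2, 3.3, 4.3, 4.8]{Do}.

The modules over the algebras $S(e,d)$ are the polynomial modules for quantum $\mathrm{GL}_e$. They have an exact tensor product, and a duality $(-)^\natural$ that fixes simple and partial tilting modules. The exterior powers of $V$ are partial tilting, and so are tensor products of partial tilting modules. For $\alpha\in\mathbb N^e$, the module $S^\alpha V=S^{\alpha_1}V\otimes\dots\otimes S^{\alpha_e}V$ is injective. Its dual $\Gamma^\alpha V$ is projective and represents the $\alpha$-weight space. For $m\geq1$ and $r=\min(e,m)$ there is an exact Koszul complex
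\begin{equation}\label{eq:koszul}
0\to{\textstyle\bigwedge^r}V\otimes S^{m-r}V\to\dots\to{\textstyle\bigwedge^1}V\otimes S^{m-1}V\to S^mV\to0 .
\end{equation}
Finally, the simple module $L(e\mu)$ is the Frobenius twist of the simple module of highest weight $\mu$ for the algebraic group $\mathrm{GL}_e$.

\subsection{Symmetric powers modulo tensor space}

Let $\cD_d=D^b(S(e,d)\m)$, and let $\cT_d=\thick(V^{\otimes d})$ for $d\geq1$. We often omit $d$. If $e\nmid d$, then all partial tilting modules lie in $\add V^{\otimes d}$, so $\cT_d=\cD_d$. If $d=ew$, then the only indecomposable one that does not is $T(w^e)=\det^w$.

Let $\cD^{[s]}$ be the closure, under extensions and summands, of the objects $T[i]$ with $T$ partial tilting and $0\leq i\leq s$. Then $\cD^{[s]}\otimes\cD^{[s']}\subset\cD^{[s+s']}$. Also $\Hom(\cD^{[s]},T[i])=0$ for all partial tilting $T$ and all $i>s$. The first part of the next lemma is Totaro's argument \cite{To}.

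\begin{Lemma}\label{lem:koszul}
\begin{enumerate}[(a)]
\item A partial tilting module of degree $d$ has injective and projective dimension at most $d(e-1)/e$.
\item Let $d=ew>0$ and $l=w(e-1)$. In the quotient $\cD_d/\cT_d$ we have
\[
S^\alpha V\cong{\det}^w[l],\qquad \Gamma^\alpha V\cong{\det}^w[-l]
\]
if $\alpha\in e\mathbb N^e$. For all other $\alpha$, both objects are zero.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $1\leq j\leq e$ we have $j-1\leq j(e-1)/e$. So \eqref{eq:koszul} and induction give $S^mV\in\cD^{[m(e-1)/e]}$. Hence all injective modules of degree $d$ lie in $\cD^{[d(e-1)/e]}$. Since $S(e,d)$ has finite global dimension, this bounds the injective dimension in (a). The bound on the projective dimension follows by duality.

Let $T$ be partial tilting of degree $d-1$. At least one of $d-1$ and $d$ is not divisible by $e$, so $V\otimes T$ and $T\otimes V$ lie in $\add V^{\otimes d}$. Hence the $\cT_d$ form a two-sided tensor ideal. It contains $S^mV$ for $e\nmid m$, and $\bigwedge^jV$ for $0<j<e$. Modulo this ideal, \eqref{eq:koszul} gives $S^{em}V\cong\det\otimes S^{e(m-1)}V[e-1]$. This proves (b) for $S^\alpha V$, and duality gives the statement for $\Gamma^\alpha V$.
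\end{proof}

\subsection{The module orthogonal to tensor space}

Fix $d=ew>0$ and $l=w(e-1)$, and write $S$, $\La$, $Q$ and $\Phi$ as in Subsection \ref{sec:tensor}. Let $\bS$ be the Serre functor of $\cD$. It is the derived Nakayama functor, so $\bS\Gamma^\alpha V=S^\alpha V$.

\begin{Prop}\label{prop:M}
There is an $S$-module $M$ with the following properties.
\begin{enumerate}[(a)]
\item $\End(M)=k$. An object $X\in\cD$ has $\Phi X=0$ exactly when its cohomology lies in $\add M$. It lies in $\cT$ exactly when $\RHom(X,M)=0$.
\item The weights of $M$ are the $e\beta$ with $\beta\in\mathbb N^e$ of sum $w$, each with multiplicity one. Also $\Ext^l(\det^w,M)\neq0$.
\item $\bS^{-1}M\cong M^\natural[-2l]$.
\item $\Ext^i(M,M)=0$ for $i>2l$, and $\Ext^{2l}(M,M)\neq0$.
\item $M$ is simple if and only if $M\cong M^\natural$, if and only if $w$ is admissible.
\end{enumerate}
\end{Prop}
\begin{proof}
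Ringel duality identifies $\cD$ with the derived category of a quasi-hereditary algebra, and it takes the $T(\lambda)$ to the indecomposable projectives. Let $N\in\cD$ correspond to the simple top of the image of $\det^w$. Then $\RHom(\det^w,N)=k$, $\End(N)=k$ and $\Hom(N,N[1])=0$. Moreover, the kernel of $\Phi$ is $\thick(N)$, and $\cT$ consists of the $X$ with $\RHom(X,N)=0$.

The $\alpha$-weight space of $H^i(N)$ is $\Hom(\Gamma^\alpha V,N[i])$. By Lemma \ref{lem:koszul}(b), it is $k$ if $i=-l$ and $\alpha\in e\mathbb N^e$, and zero otherwise. So $N=M[l]$ for a module $M$ satisfying (b). Since $\End(M)=k$ and $\Ext^1(M,M)=0$, the category $\add M$ is closed under kernels, cokernels and extensions. This gives (a).

The $\alpha$-weight space of $H^i(\bS^{-1}M)$ is $\Hom(S^\alpha V,M[i])$. So the same lemma gives $\bS^{-1}M=M'[-2l]$ for a module $M'$ with $\dim M'=\dim M$. By Serre duality $\RHom(M',Q)=0$. Hence $\Phi(M'^\natural)=0$, and $M'^\natural\cong M$ by (a). This proves (c).

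By (c) and Serre duality, $\Ext^i(M,M)\cong D\Ext^{2l-i}(M^\natural,M)$. A simple submodule $L$ of $M$ gives a non-zero map $M^\natural\to L\to M$. This proves (d). If $M\cong M^\natural$, then this map is invertible because $\End(M)=k$, so $M$ is simple. The converse is clear.

The highest weight of $M$ is $(ew)$, and $\dim M=\dim S^w(k^e)$. So $M$ is simple exactly when the $\mathrm{GL}_e$-module $S^w(k^e)$ is simple. The socle of $S^w(k^e)$ is simple and is spanned by the $w$-th powers of vectors. So the condition is that all multinomial coefficients $\binom w\beta$, $\beta\in\mathbb N^e$, are non-zero in $k$. This holds if $p=0$ or $w<p$. If $e\geq3$ and $w\geq p>0$, it fails for $\beta=(1,p-1,w-p,0,\dots,0)$. If $e=2$ and $p>0$, then by Lucas' theorem it holds exactly when $w+1=cp^s$ with $1\leq c<p$.
\end{proof}

\subsection{The Iwanaga--Gorenstein property and a tilting module}

The first half of the next proof is an amplitude inequality, in the spirit of \cite{Jo}. The last step is an argument of Mazorchuk and Ovsienko \cite{MO}.

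\begin{Theorem}\label{thm:nequalse}
The algebra $\La=\La(e,ew)$ is Iwanaga--Gorenstein if and only if $w$ is admissible. In that case the direct sum $Y$ of the $Y^\lambda$ with $\ell(\lambda)\leq e$ and $\lambda\neq(ew)$ is a tilting module, and
\[
\idim\La=2\idim_SQ=2\pdim_SQ .
\]
\end{Theorem}
\begin{proof}
Suppose that $\La$ is Iwanaga--Gorenstein. Then $\Phi(\bS Q)=D\La$ lies in $\thick(\La)$. So there are $Q'\in\cT$ and a morphism $Q'\to\bS Q$ whose cone $X$ has $\Phi X=0$. By Proposition \ref{prop:M}(a) and (c), the cohomology of $X$ lies in $\add M$, and
\begin{equation}\label{eq:window}
\Hom(X,M[i])\cong\Hom(\bS Q,M[i])\cong\Ext^{i-2l}(Q,M^\natural).
\end{equation}
By Lemma \ref{lem:koszul}(a), this vanishes unless $2l\leq i\leq3l$.

Assume that $X\neq0$, and let $s\leq s'$ be the lowest and highest degrees of its cohomology. Then $\Hom(X,M[-s'])\neq0$. By Proposition \ref{prop:M}(d) and truncation, $\Hom(X,M[2l-s])$ maps onto $\Ext^{2l}(H^sX,M)\neq0$. These two degrees differ by at least $2l>l$, which is impossible. So $X=0$, and \eqref{eq:window} gives $\Phi(M^\natural)=0$. Hence $M^\natural\cong M$, and $w$ is admissible.

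Conversely, let $w$ be admissible, so that $M=L(ew)$. By Proposition \ref{prop:M}(a) and duality, $\cT$ consists of the $X$ with $\RHom(M,X)=0$. These are the objects whose minimal injective resolution does not involve $I(ew)$. So $\cT=\thick(J)$, where $J=\bigoplus_{\lambda\neq(ew)}I(\lambda)$. By Lemma \ref{lem:tilting}, $Y=\Phi J$ is tilting and $\La$ is Iwanaga--Gorenstein.

Let $r=\idim_SQ$, which equals $\pdim_SQ$ by duality. Apply $\Phi$ to a minimal injective resolution of $Q$. We get a coresolution $Y^0\to\dots\to Y^r$ of $\La$ by modules in $\add Y$, with radical differentials. Its dual is a resolution of $D\La$ by modules in $\add Y$. Since $Y$ has no self-extensions, $\Ext^i_\La(D\La,\La)$ is given by homotopy classes of maps between these complexes. So it vanishes for $i>2r$. An isomorphism $(Y^r)^\natural\to Y^r$ defines a map of degree $2r$, and this map is not null-homotopic because the differentials are radical. Hence $\idim\La=2r$.
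\end{proof}

\subsection{The self-injective dimension for symmetric groups}\label{sec:dim}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thm:nequalse} it suffices to compute $r=\idim_SQ$. This is the largest $i$ with $\Ext^i(J,Q)\neq0$. If $w=1$, then $r=0$, so let $w\geq2$.

We use the following observation. A module $X\in\cT$ with a good filtration has a minimal resolution by partial tilting modules, and its terms lie in $\add Q$. If the last term is $T_s$, then $\Ext^s(X,T_s)\neq0$. So the resolution has length at most $r$.

\emph{The upper bound for $p>2$.} Take \eqref{eq:koszul} with $m=p$. Its first map is a twist of the coevaluation $k\to V^*\otimes V$, so it splits after tensoring with $V$. Hence $S^pV\otimes V$ has a resolution of length $p-2$ by modules in $\add V^{\otimes(p+1)}$. By induction,
\begin{equation}\label{eq:bound}
(S^pV)^{\otimes j}\otimes V^{\otimes m}\in\cD^{[j(p-2)]}\qquad(j\geq0,\ m\geq1).
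\end{equation}
For $a=jp+b<p^2$ with $0\leq b<p$, the integer $a!/(p!)^j$ is prime to $p$. So $S^aV$ is a summand of $(S^pV)^{\otimes j}\otimes V^{\otimes b}$. If $\lambda\notin p\mathbb N^p$, then it follows that the summand $I(\lambda)$ of $S^\lambda V$ lies in $\cD^{[(w-1)(p-2)]}$.

Now let $\lambda=p\mu$ with $\mu\neq(w)$. Write $S^pV\otimes S^pV=S^{2p}V\oplus K$. The module $K$ is injective and has no summand $I(2p)$, so $K\in\cT_{2p}$. By \cite[Corollary 5.3.4]{CE}, $\idim V^{\otimes2p}=p-2$. So $K$ has a resolution of length at most $p-2$ by modules in $\add V^{\otimes2p}$. By \eqref{eq:bound}, the injective module $K\otimes(S^pV)^{\otimes(w-2)}$ lies in $\cD^{[(w-1)(p-2)]}$. The multiplicity of $I(p\mu)$ in it is
\[
\dim L(\mu)_{(1^w)}-\dim L(\mu)_{(2,1^{w-2})} .
\]
Since $w<p$, this is the number of standard $\mu$-tableaux with $2$ in the first column, and it is positive. Therefore $r\leq(w-1)(p-2)$.

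\emph{The lower bound for $p>2$.} The module $S^{p(w-1)}V\otimes V^{\otimes p}$ lies in $\cT$ and has a good filtration. So it has a resolution of length at most $r$ by modules in $\add Q$. Apply the exact truncation functor to $\mathrm{GL}_{p-1}$, whose natural module we call $V'$, and tensor with $(V'^*)^{\otimes p}$. Since $\dim V'$ is invertible in $k$, the module now being resolved has $S^{p(w-1)}V'$ as a summand. Hence $S^{p(w-1)}V'$ has Weyl filtration dimension at most $r$.

By Parker \cite{Pa}, if $\lambda$ is a dominant weight in the interior of an alcove, then the Weyl filtration dimension of the induced module $\nabla(\lambda)$ is the number of reflecting hyperplanes that separate $\lambda$ from the fundamental alcove. For the weight $(p(w-1),0,\dots,0)$ of $\mathrm{GL}_{p-1}$ this number is $(p-2)(w-1)$. So $r\geq(p-2)(w-1)$.

\emph{The case $p=2$.} Here $w$ is odd, and we may compute over $\mathrm{SL}_2$. The simple $S$-modules are the Frobenius twists $L(m)^F$ with $0\leq m\leq w$. The indecomposable summands of $Q$ are the modules $T(2j+2)\cong V\otimes V\otimes T(j)^F$ with $0\leq j<w$ \cite[II.E.9]{Ja}. Since $V$ is the Steinberg module, \cite[II.10.5]{Ja} gives
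\[
\Ext^i(L(m)^F,T(2j+2))\cong\Ext^i(V\otimes L(m)^F,V\otimes T(j)^F)\cong\Ext^i(L(m),T(j)).
\]
This vanishes for $i>w/2$, by Lemma \ref{lem:koszul}(a). It is non-zero for $i=(w-1)/2$, $j=0$ and some $m$, by duality and Proposition \ref{prop:M}(b) in degree $w-1$. So $r=(w-1)/2$.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{The blocks of $\La(n,d)$}\label{sec:proofB}

\begin{proof}[Proof of Theorem \ref{thmB}]
Cases (1) and (2) are Lemma \ref{lem:easy}. Let $\bn=(1,\dots,1)$ and $w\geq1$. All other components of $\La(e,ew)$ have an empty runner, so they are quasi-hereditary. By Theorem \ref{thm:nequalse}, $\La(\bn,w)$ is Iwanaga--Gorenstein exactly when $w$ is admissible. Every remaining pair is critical. Its algebra is not Iwanaga--Gorenstein, by Proposition \ref{prop:reduction} and Theorems \ref{thm:typeI} and \ref{thm:typeII}.
\end{proof}

\subsection{The algebras $\La(n,d)$}\label{sec:proofA}

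\begin{proof}[Proof of Theorem \ref{thmA}]
In case (1), $\La(n,d)=H_d$ is a summand of $DV^{\otimes d}$. In case (2) every block has $w\leq1$, and in case (3) every block has $\min\bn=0$, so Lemma \ref{lem:easy} applies to all blocks. Case (4) is Theorem \ref{thm:nequalse}. So in all four cases there is a tilting module made of Young modules. By Lemma \ref{lem:tilting}(b), the existence of such a module implies that $\La(n,d)$ is Iwanaga--Gorenstein.

It remains to show that $\La(n,d)$ is not Iwanaga--Gorenstein when none of (1)--(4) holds. If $n=e$, this is Theorem \ref{thm:nequalse}. Otherwise $e<n<d$, and $d=ew+r$ with $w\geq2$ and $0\leq r<e$. By Theorem \ref{thmB} it suffices to find one critical block.

If $n<2e$, take the core $(r)$. Its positions $0,\dots,n-2$ are occupied, so $\min\bn=1<w$.

If $n\geq2e$, take the core $(1^r)$. All but one of the positions $0,\dots,n$ are occupied, so $\min\bn\geq1$. The block contains $(1^d)$, which has more than $n$ parts. So $w>\min\bn$ by Lemma \ref{lem:easy}(b).

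In both cases $\bn\neq(1,\dots,1)$ because $n>e$, so the block is critical.
\end{proof}

\end{document}
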